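\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[Near Euclidean cost]{Regularity for mass transfer with near Euclidean cost, without second derivative estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Warren showed that optimal transport between Gaussian-like distributions on uniformly convex regions is regular once the cost is close to the Euclidean cost, with a threshold depending only on the dimension. We give a short proof, which applies the implicit function theorem once, at a limit of supposed counterexamples. Log-concavity of the distributions is not needed.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of a theorem of Warren \cite{W} on optimal transportation for costs near the Euclidean one. For arbitrary smooth distributions on suitable domains, regularity is governed by the condition of Ma, Trudinger and Wang, which is sufficient \cite{MTW,TW} and, by Loeper \cite{L}, necessary. A small perturbation of the Euclidean cost need not satisfy it.

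Warren proved two results. First, the map is regular all the same if the distributions resemble a Gaussian restricted to a ball, and the permitted size of the perturbation depends only on the dimension. Second, any smooth nondegenerate cost transports sufficiently focused Gaussians smoothly. We prove both.

The proof in \cite{W} runs the method of continuity from the Euclidean solution. Most of it is spent on obliqueness and on interior and boundary second derivative estimates, which feed into the $C^{2,\alpha}$ theory of \cite{LT}. Other perturbative results are in \cite{DG,CGN}. Chen and Figalli \cite{CF1,CF2} reach perturbations that are small only in $C^2$, by developing a boundary version of the $\varepsilon$-regularity theory of \cite{DF}.

Closest to this note is the work of Peyr\'e, Poon and Tron \cite{PPT}. They apply the implicit function theorem to the transport equation with the cost as parameter, and then check that the solution is $c$-convex. Gonz\'alez-Sanz and Sheng \cite{GS} had used the target as parameter, for the Euclidean cost. We follow the same scheme. With the marginals held fixed it gives a threshold that depends on them, which falls short of Warren's theorem. What we add is that, once the source region is also made a parameter, a dimensional threshold follows by compactness. No a priori estimate for the nonlinear equation has to be proved or quoted.

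The setting is as follows. Let $\Omega,\bar\Omega\subset\mathbb{R}^n$ be closures of connected open sets. (A bar always refers to the target, never to a closure.) We assume that $\Omega=\{h\le0\}$ for a $C^3$ defining function $h$ which satisfies, on $\Omega$,
\begin{gather}
|Dh|\le1,\tag{a1}\\
I\le D^2h\le2I,\tag{a2}\\
|D^3h|\le1,\tag{a3}
\end{gather}
together with $|Dh|\ge1/2$ on $\partial\Omega$. The same is assumed of $\bar\Omega=\{\bar h\le0\}$. Let $m,\bar m$ be the probability measures proportional to
\[
e^{-f(x)}\chi_\Omega,\qquad e^{-\bar f(\bar x)}\chi_{\bar\Omega},
\]
where $f,\bar f$ are $C^3$ and
\begin{equation}
|D^jf|\le2,\quad|D^j\bar f|\le2\qquad(j=1,2,3).\tag{a4}
\end{equation}
The cost $c(x,\bar x)$ is $C^4$ on $\Omega\times\bar\Omega$. With $(c_{is})$ its matrix of mixed second derivatives, we require
\begin{gather}
\|(c_{is})^{-1}+I\|\le\epsilon_0,\tag{c-a1}\\
\|D^3c\|+\|D^4c\|\le\epsilon_0.\tag{c-a2}
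\end{gather}

\begin{theorem}\label{main}
There are $\epsilon_0,\alpha\in(0,1)$ and $C$, depending only on $n$, such that under these assumptions the optimal transport from $m$ to $\bar m$ is unique and is given by a diffeomorphism $T:\Omega\to\bar\Omega$. Its potential lies in $C^{2,\alpha}(\Omega)$, and $\|DT\|_{C^\alpha(\Omega)}\le C$. If $f,\bar f,h,\bar h$ and $c$ are smooth, then $T$ is smooth up to the boundary.
\end{theorem}

\begin{remark}
This contains Theorem 1.1 of \cite{W}. There $f,\bar f$ satisfy (a1--3), which imply (a4). The twist condition and a bound on the ratio of the densities are also assumed there, and we use neither. Our sign in (c-a1) is that of the model cost $-x\cdot\bar x$. The opposite sign reduces to it by the reflection $\bar x\mapsto-\bar x$. The dimensional factor in the version of (c-a2) in \cite{W} is absorbed in $\epsilon_0$.
\end{remark}

As in \cite{W}, rescaling gives the second result.

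\begin{theorem}\label{second}
Let $c$ be smooth near a point $(x_0,\bar x_0)$ in a product of two $n$-manifolds, with $\det c_{is}(x_0,\bar x_0)\ne0$. Take coordinates centered at $x_0$ and $\bar x_0$ in which $c_{is}(0,0)=-I$. Then for all large $\lambda$ the optimal map from
\[
e^{-\lambda^2|x|^2/2}\chi_{B_{1/\lambda}}\qquad\text{to}\qquad e^{-\lambda^2|\bar x|^2/2}\chi_{B_{1/\lambda}}
\]
is a smooth diffeomorphism of the closed balls.
\end{theorem}

\begin{remark}
Apart from textbook results, we use only the classical solvability of the \emph{Euclidean} problem (Theorem \ref{euclid}), which is also the starting point in \cite{W} and \cite{CF1}. We apply it to a single problem and take no estimate from it. The price of arguing by compactness is that we obtain no numerical value for $\epsilon_0(n)$, whereas the method of \cite{W} could in principle supply one.
\end{remark}

\subsection{Proof Heuristic}

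The assumptions bound the regions and the distributions in $C^3$. A sequence of counterexamples with $\epsilon_0\to0$ therefore subconverges, in $C^{2,\sigma}$ for every $\sigma<1$, to a Euclidean problem. That problem has a classical solution, and its linearization is an invertible oblique derivative problem. So all nearby problems have classical solutions, and these are optimal because their potentials are uniformly convex. This is a contradiction.

We keep the map and the potential as separate unknowns. Then the cost enters only as a small term without derivatives of the unknowns, and the Euclidean equation is the only one we linearize.

\section{Calculations}

We first normalize the data. Below, $C$ depends only on $n$, $\epsilon_0\le1/2$, and $B$ is the closed ball of radius $2$ about the origin.

The region $\Omega$ is connected and, by (a2), locally convex, hence convex. By (a1) and (a2) it is bounded, and the principal curvatures of $\partial\Omega$ are at least $1$. Translate the minimum point of $h$ to the origin. Then $|x|^2\le x\cdot Dh(x)$ and $|Dh(x)|\le2|x|$ on $\Omega$. Thus $\partial\Omega$ is a radial graph $\{r(\theta)\theta:\theta\in S^{n-1}\}$ with $1/4\le r\le1$, along which $\theta\cdot Dh\ge1/4$. Differentiating $h(r(\theta)\theta)=0$ three times bounds $r$ in $C^3$. Do the same for $\bar\Omega$, and put
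\[
H(\bar x)=\frac{|\bar x|^4}{\bar r(\bar x/|\bar x|)^4}-1 .
\]
This function is bounded in $C^3(B)$. It is negative inside $\bar\Omega$ and positive outside, and $\bar x\cdot DH=4$ on $\partial\bar\Omega$.

We may assume $f(0)=\bar f(0)=0$. Subtracting $c(x,0)$ from $c$ changes the cost of every plan by the same amount. Having done so, write
\[
D_xc(x,\bar x)=-\bar x+P(x,\bar x).
\]
Here $P(x,0)=0$ and $D_{\bar x}P=(c_{is})+I$, while $D^2P$ and $D^3P$ are controlled by (c-a2). Hence $\|P\|_{C^3(\Omega\times\bar\Omega)}\le C\epsilon_0$.

By Whitney's theorem \cite[Ch.~VI, Theorem 4]{S}, a $C^3$ function on a compact convex region of $\mathbb{R}^N$ has an extension to $\mathbb{R}^N$ whose $C^{2,1}$ norm is at most $C(N)$ times its $C^3$ norm. We extend $f,\bar f,P$ in this way. Altogether,
\begin{equation}\label{bounds}
\|r,\bar r\|_{C^{2,1}(S^{n-1})}+\|f,\bar f,H\|_{C^{2,1}(B)}\le C,\qquad\|P\|_{C^{2,1}(B\times B)}\le C\epsilon_0 .
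\end{equation}

We will look for a function $u$ and a map $T:\Omega\to B$, with $\det DT>0$, such that
\begin{equation}\label{OT}
\begin{aligned}
Du&=T-P(x,T)&&\text{in }\Omega,\\
\log\det DT+f-\bar f(T)&=\text{constant}&&\text{in }\Omega,\\
H(T)&=0&&\text{on }\partial\Omega .
\end{aligned}
\end{equation}

The four lemmas below are of a standard kind, and we include their proofs. The first two go back to the openness step in \cite{D,U}. The third has counterparts in \cite{W,PPT}, and for the fourth see \cite{LO}.

\subsection{Obliqueness}

Let $\nu$ be the outward unit normal of $\partial\Omega$.

\begin{lemma}\label{oblique}
Let $\rho\in C^1(\Omega)$ be nonpositive and vanish on $\partial\Omega$. If $D\rho=w\beta$ at a boundary point, with $w$ a positive definite matrix and $\beta\ne0$, then $\beta\cdot\nu>0$ there.
\end{lemma}

\begin{proof}
We have $w\beta=a\nu$ with $a\ge0$, and $a\,\beta\cdot\nu=\beta\cdot w\beta>0$.
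\end{proof}

\begin{lemma}\label{linear}
Let $\Omega\ni0$ be a compact convex region with $C^{2,\alpha}$ boundary. Let $L=a^{ij}\partial_{ij}+b^i\partial_i$ have coefficients in $C^\alpha(\Omega)$, with $(a^{ij})>0$, and let $\beta\in C^{1,\alpha}(\partial\Omega)$ satisfy $\beta\cdot\nu>0$. Then
\[
\psi\mapsto\big(L\psi-\psi(0),\ \beta\cdot D\psi\big)
\]
is an isomorphism from $C^{2,\alpha}(\Omega)$ onto $C^\alpha(\Omega)\times C^{1,\alpha}(\partial\Omega)$.
\end{lemma}

\begin{proof}
By \cite[Theorem 6.31]{GT}, $\psi\mapsto(L\psi,\ \beta\cdot D\psi+\psi)$ is an isomorphism between these spaces. Our operator is a compact perturbation of it, so it suffices to prove injectivity. Let $\psi$ be in the kernel. Changing its sign if necessary, we have $L\psi=\psi(0)\ge0$ and $\beta\cdot D\psi=0$. The strong maximum principle and Hopf's lemma show that $\psi$ is constant. Then $\psi(0)=L\psi=0$.
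\end{proof}

\subsection{Cost-convexity}

\begin{lemma}\label{convex}
Suppose that $u\in C^2(\Omega)$ and $T\in C^1(\Omega,B)$ solve \eqref{OT}, and that
\begin{equation}\label{positive}
D^2u(x)+D_xP(x,\bar x)>0\qquad\text{for all }(x,\bar x)\in\Omega\times\bar\Omega .
\end{equation}
Then $T$ is a diffeomorphism onto $\bar\Omega$ and gives the unique optimal transport from $m$ to $\bar m$.
\end{lemma}

\begin{proof}
Since $DT$ is invertible, $\ell\circ T$ takes its maximum on $\partial\Omega$ for every linear function $\ell\ne0$. As $T(\partial\Omega)\subset\partial\bar\Omega$ and $\bar\Omega$ is convex, it follows that $T(\Omega)\subset\bar\Omega$. The set $T(\operatorname{int}\Omega)$ is open, so it equals $T(\Omega)\cap\operatorname{int}\bar\Omega$, which is closed in $\operatorname{int}\bar\Omega$. By connectedness and compactness, $T(\Omega)=\bar\Omega$.

Let $\bar x=T(z)$. The function $u+c(\cdot,\bar x)$ is strictly convex on $\Omega$ by \eqref{positive}, and its gradient vanishes at $z$ by \eqref{OT}. So $z$ is its only minimum point. In particular $T$ is injective, hence a diffeomorphism. By the second equation of \eqref{OT}, it carries $m$ to a multiple of $\bar m$, and so to $\bar m$.

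Let $\bar u(\bar x)$ be the minimum value just found. Then $c(x,\bar x)\ge\bar u(\bar x)-u(x)$, with equality exactly on the graph of $T$. Every plan therefore costs at least $\int\bar u\,d\bar m-\int u\,dm$, with equality exactly when it is concentrated on that graph.
\end{proof}

\subsection{Composition}

\begin{lemma}\label{compose}
Let $0<\alpha<\sigma<1$, and let $\Omega\subset\mathbb{R}^n$ and $K\subset\mathbb{R}^N$ be compact convex regions. For $g\in C^{2,\sigma}(K)$ and $Z\in C^{1,\alpha}(\Omega,\operatorname{int}K)$, the composition $g(Z)\in C^{1,\alpha}(\Omega)$ is Fr\'echet differentiable in $Z$. Both it and its derivative $V\mapsto Dg(Z)V$ are continuous in $(g,Z)$.
\end{lemma}

\begin{proof}
As $(g,Z)$ varies, $g(Z)$, $Dg(Z)$ and $D^2g(Z)$ are locally bounded in $C^\sigma$ and vary continuously in $C^0$. By interpolation they vary continuously in $C^\alpha$. By the chain rule, $g(Z)$ and $Dg(Z)$ vary continuously in the algebra $C^{1,\alpha}$. Consequently
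\[
g(Z+V)-g(Z)-Dg(Z)V=\int_0^1\big(Dg(Z+tV)-Dg(Z)\big)V\,dt
\]
is $o(\|V\|_{C^{1,\alpha}})$ in $C^{1,\alpha}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We use the following result of Caffarelli \cite{C}, which is also recalled in \cite[Theorem 1.1]{CF1}. For smoother data see Delano\"e \cite{D} and Urbas \cite{U}.

\begin{theorem}\label{euclid}
Given two compact uniformly convex regions with $C^2$ boundaries, and a positive H\"older continuous probability density on each, there are $\alpha\in(0,1)$ and a function $u_0$ on the first region, $C^{2,\alpha}$ up to the boundary, such that $D^2u_0>0$ and $Du_0$ is a diffeomorphism onto the second region carrying the first density to the second.
\end{theorem}

We claim that, for suitable $\epsilon_0,\alpha,C$ depending only on $n$, the system \eqref{OT} has a solution $(u,T)\in C^{2,\alpha}\times C^{1,\alpha}$ satisfying \eqref{positive} and $\|DT\|_{C^\alpha}\le C$. By Lemma \ref{convex}, this gives all of Theorem \ref{main} except its last sentence.

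Suppose not. For each $k\ge2$, choose a problem for which the claim fails with $\epsilon_0=\alpha=1/k$ and $C=k$. Mark its data with the subscript $k$.

\medskip
\emph{The limit problem.} By \eqref{bounds}, along a subsequence,
\[
(r_k,\bar r_k,f_k,\bar f_k,H_k,P_k)\to(r_0,\bar r_0,f_0,\bar f_0,H_0,0)
\]
in $C^{2,\sigma}$ for every $\sigma<1$, and the limits are $C^{2,1}$. The radial graphs of $r_0,\bar r_0$ bound convex regions $\Omega_0,\bar\Omega_0$ in the unit ball, with principal curvatures at least $1$. The function $H_0$ is a defining function for $\bar\Omega_0$.

Theorem \ref{euclid} provides an exponent $\alpha$ and a potential $u_0\in C^{2,\alpha}(\Omega_0)$ for the limiting distributions. After adding a constant to $u_0$, its Jacobian equation reads
\[
\log\det D^2u_0+f_0-\bar f_0(Du_0)=u_0(0).
\]
Fix $\sigma\in(\alpha,1)$.

To work on one region, take a smooth $\zeta$ which vanishes near the origin and equals $1$ for $|x|\ge1/4$, and set
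\[
\Phi_k(x)=x+\zeta(x)\Big(\frac{r_k(\theta)}{r_0(\theta)}-1\Big)x,\qquad\theta=\frac{x}{|x|}.
\]
Then $\Phi_k\to\mathrm{id}$ in $C^{2,\alpha}(\Omega_0)$. For large $k$ it has positive Jacobian and maps each segment $[0,r_0(\theta)]\theta$ increasingly onto $[0,r_k(\theta)]\theta$. So it is a diffeomorphism from $\Omega_0$ onto $\Omega_k$.

\medskip
\emph{The implicit function theorem.} We write \eqref{OT} in terms of $v=u\circ\Phi$ and $S=T\circ\Phi$, taking $v(0)$ for the constant. For a parameter $d=(\Phi,P,f,\bar f,H)$, define
\[
G(v,S;d)=\begin{pmatrix}
Dv-(D\Phi)^t\big(S-P(\Phi,S)\big)\\[3pt]
\log\det DS-\log\det D\Phi+f(\Phi)-\bar f(S)-v(0)\\[3pt]
H(S)|_{\partial\Omega_0}
\end{pmatrix}.
\]
Here $v,\Phi\in C^{2,\alpha}(\Omega_0)$ and $S\in C^{1,\alpha}(\Omega_0)$, while $P\in C^{2,\sigma}(B\times B)$ and $f,\bar f,H\in C^{2,\sigma}(B)$. The values of $G$ lie in
\[
C^{1,\alpha}(\Omega_0,\mathbb{R}^n)\times C^\alpha(\Omega_0)\times C^{1,\alpha}(\partial\Omega_0).
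\]
With $d_0=(\mathrm{id},0,f_0,\bar f_0,H_0)$ we have $G(u_0,Du_0;d_0)=0$. Near this point, $G$ and its derivative in $(v,S)$ are continuous. This follows from Lemma \ref{compose} and the fact that $\log\det$ acts smoothly on $C^\alpha$ matrix fields of positive determinant. At the point itself the derivative is
\[
(\psi,Z)\mapsto\big(D\psi-Z,\ \ a^{ij}\partial_jZ_i+b\cdot Z-\psi(0),\ \ \beta\cdot Z\big),
\]
where
\[
(a^{ij})=(D^2u_0)^{-1},\qquad b=-D\bar f_0(Du_0),\qquad\beta=DH_0(Du_0).
\]
The coefficients $a^{ij},b$ are $C^\alpha$, and $\beta$ is $C^{1,\alpha}$. Lemma \ref{oblique}, with $\rho=H_0(Du_0)$ and $w=D^2u_0$, gives $\beta\cdot\nu>0$. Prescribing the first component of the derivative determines $Z$ from $\psi$. Substituting this in the other two components leaves the problem of Lemma \ref{linear} for $\psi$. So the derivative is an isomorphism.

Now $d_k=(\Phi_k,P_k,f_k,\bar f_k,H_k)\to d_0$. For large $k$ the implicit function theorem gives solutions of $G(v_k,S_k;d_k)=0$ with
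\[
(v_k,S_k)\to(u_0,Du_0)\qquad\text{in }C^{2,\alpha}\times C^{1,\alpha}.
\]
Then $u_k=v_k\circ\Phi_k^{-1}$ and $T_k=S_k\circ\Phi_k^{-1}$ solve \eqref{OT} on $\Omega_k$, and $\|DT_k\|_{C^\alpha(\Omega_k)}$ is bounded. Moreover $(D^2u_k)\circ\Phi_k\to D^2u_0>0$ and $D_xP_k\to0$ uniformly, so \eqref{positive} holds for large $k$. Since eventually $1/k<\alpha$, this contradicts the choice of the $k$th problem. The claim is proved.

\medskip
\emph{Higher regularity.} Suppose the data are smooth, and extend them smoothly. As $(c_{is})$ is invertible, the relation $p+D_xc(x,\bar x)=0$ has a smooth solution $\bar x=Y(x,p)$ near each point $(x,Du(x))$, with $T=Y(x,Du)$. Differentiating $Du+D_xc(x,T)=0$ gives
\[
DT=Y_p\,w,\qquad w=D^2u+D^2_xc(x,Y),
\]
and $w>0$ by \eqref{positive}. Thus $u$ solves the elliptic equation
\[
\log\det w+\log\det Y_p+f-\bar f(Y)=\text{constant},
\]
with boundary condition $\bar h(Y(x,Du))=0$. The $p$-gradient of the boundary operator is $\beta=Y_p^tD\bar h$. Since $D(\bar h\circ T)=w\beta$, the condition is oblique by Lemma \ref{oblique}. On a smooth region, a $C^{2,\alpha}$ solution of a smooth elliptic equation with a smooth oblique boundary condition is smooth up to the boundary, by difference quotients and the Schauder estimates \cite[\S11]{ADN}. So $u$ and $T$ are smooth. \qed

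\section{Theorem \ref{second}}

The required coordinates are obtained by a linear change of $\bar x$.

\begin{proof}
Dilating both balls by $\lambda$ and multiplying the cost by $\lambda^2$ gives an equivalent problem on $B_1\times B_1$, with
\[
c^{(\lambda)}(x,\bar x)=\lambda^2c(x/\lambda,\bar x/\lambda),\qquad f=\bar f=\tfrac12|\cdot|^2,\qquad h=\bar h=\tfrac12(|\cdot|^2-1).
\]
The functions $f,\bar f,h,\bar h$ satisfy our assumptions. Each of $(c^{(\lambda)}_{is})+I$, $D^3c^{(\lambda)}$ and $D^4c^{(\lambda)}$ is $O(1/\lambda)$. So Theorem \ref{main} applies for large $\lambda$.
\end{proof}

In this case the limit problem is solved by $u_0=|x|^2/2$, so the argument of Section 3 does not even need Theorem \ref{euclid}.

\end{document}
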